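\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uhp}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
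\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pibar}{\overline{\pi}_1}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Non-Galois symmetries of the tower of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the absolute Galois group of $\Q$ is not the full symmetry group of the geometric fundamental groups of modular curves, even if symmetries are required to respect the cusps and all Hecke correspondences.
Thus the question of Ihara and Oda--Matsumoto has a negative answer for the modular tower.
More precisely, we construct Hecke-equivariant automorphisms of the profinite modular group that realise every permutation of its non-congruence simple quotients preserving local monodromy and lifting invariant.
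\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the problem of describing the absolute Galois group $\Gal_\Q$ of $\Q$ as the symmetry group of a system of fundamental groups.
For a geometrically connected variety $Y$ over $\Q$, the group $\Gal_\Q$ acts by outer automorphisms on the \'etale fundamental group $\pibar(Y)$ of $Y_{\overline{\Q}}$.
For every category $\cC$ of such varieties we therefore have a homomorphism
\[
\rho_\cC\colon \Gal_\Q \longrightarrow \Aut(\pibar|_\cC),
\]
where $\pibar$ is viewed as a functor to profinite groups and outer homomorphisms.
By Bely\u{\i} \cite{belyi}, it is injective as soon as $\cC$ contains $\PP^1\setminus\{0,1,\infty\}$.

Grothendieck \cite{esquisse} proposed to describe $\Gal_\Q$ through its action on an explicit tower of this kind, and the question whether $\rho_\cC$ is bijective is named after Ihara and Oda--Matsumoto.
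Pop \cite{pop} gave a positive answer for the category of all varieties, and for much smaller categories containing enough open subsets of a variety of dimension at least two; Topaz \cite{topaz} proved a mod-$\ell$ version.
For the moduli spaces of pointed curves of genus zero, the question becomes whether $\Gal_\Q$ equals the Grothendieck--Teichm\"uller group, see \cite{ihara,hs}.

We answer the question for the other classical tower with explicit fundamental groups, that of modular curves.
Let $G=\GL_2^+(\Q)/\Q^\times$ act on the upper half plane $\uhp$.
An object of the category $\cM$ is a smooth geometrically connected curve $Y$ over $\Q$ with an identification
\[
Y(\C)=\Delta\backslash(\uhp\cup\Sigma),
\]
where $\Delta\subset G$ is a congruence subgroup and $\Sigma\subset\PP^1(\Q)$ is a $\Delta$-stable set of cusps.
A morphism $Y\to Y'$ is a morphism over $\Q$ induced by some $g\in G$ with $g\Delta g^{-1}\subset\Delta'$.
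Thus $\cM$ contains $Y(2)=\PP^1\setminus\{0,1,\infty\}$, all $Y_0(m)$ and $Y_1(m)$ with their compactifications, and both projections of every Hecke correspondence on them.

\begin{mainthm}[Theorem \ref{thm:iom}]\label{thm:iom-intro}
The image of $\rho_\cM$ has uncountable index in $\Aut(\pibar|_\cM)$.
\end{mainthm}

We deduce this from a more precise statement.
Let $\Gamma=\PSL_2(\Z)$, and let $\wh G$ be the completion of $G$ with respect to all finite index subgroups of $\Gamma$.
Let $N\subset\wh\Gamma$ be the kernel of the maximal prosolvable quotient of the congruence kernel.
We write $\cA$ for the group of topological automorphisms $s$ of $\wh G$ such that
\begin{itemize}
\item $s(g)\in Ng$ for all $g\in\wh G$, and
\item on the stabiliser $G_z$ of each cusp or CM point $z$, the map $s$ is conjugation by some element of $N$.
\end{itemize}
Every element of $\cA$ induces an automorphism of $\pibar|_\cM$, see Lemma \ref{lem:functor}.

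The group $\cA$ permutes the set $\cD$ of non-congruence normal subgroups $K\subset\Gamma$ for which $\Gamma/K$ is a non-abelian finite simple group.
These are regular dessins over the $j$-line.
Write $\Gamma=\langle x_1,x_2,x_3\mid x_1^2=x_2^3=x_1x_2x_3=1\rangle$, with $x_3$ generating the stabiliser of $\infty$.
We say that $K,K'\in\cD$ have the \emph{same type} if they are the kernels of surjections $f,f'\colon\Gamma\to S$ such that the $f(x_j)$ and $f'(x_j)$ have lifts $y_j$ and $y'_j$ to the universal central extension $\wt S$ of $S$ with
\begin{equation}\label{eq:type}
y_1y_2y_3=y'_1y'_2y'_3=1,\qquad y'_j\text{ conjugate to }y_j\text{ for }j=1,2,3.
\end{equation}
In other words, the two covers have the same local monodromy and the same lifting invariant in the sense of Fried and Serre \cite{fried,serre-rel}.

\begin{mainthm}[Theorem \ref{thm:dessins}]\label{thm:dessins-intro}
A permutation $\tau$ of $\cD$ is induced by an element of $\cA$ if and only if $K$ and $\tau K$ have the same type for every $K\in\cD$.
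\end{mainthm}

So the Hecke correspondences place no restriction on these permutations beyond the two classical invariants.
In particular, a single transposition is allowed, whereas a Galois element with trivial cyclotomic character acts on every finite Galois set by an even permutation.
This gives Theorem \ref{thm:iom-intro}.

The difficulty in Theorem \ref{thm:dessins-intro} is that infinitely many Hecke relations have to hold at once.
We split them into independent problems, each on a single curve.
The group $G$ acts on the set of simple quotients of $N$ with discrete stabilisers.
We write $N$ as a limit of quotients indexed by the finite subsets $T$ of this set, and construct the automorphism by induction on $|T|$.
A Chinese remainder theorem for perfect normal subgroups (Proposition \ref{prop:crt}) glues the data attached to the proper subsets of $T$.
What remains is a lifting problem for the Fuchsian group stabilising $T$, which we solve by counting.

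Correspondences between covers of the projective line have been used to find relations satisfied by $\Gal_\Q$, for example by Nakamura--Schneps \cite{ns} and Nakamura--Tsunogai \cite{nt}, and Hain \cite{hain} studied Galois-equivariant Hecke operators on conjugacy classes of the profinite modular group.
The closest earlier result to Theorem \ref{thm:dessins-intro} that we know is due to Guillot \cite{guillot}, who computed an analogue of the Grothendieck--Teichm\"uller group for the single finite quotient of a free group attached to a simple group.
Here the automorphisms exist on the whole profinite group and commute with all Hecke correspondences.
Since $\cM$ contains no surfaces, our results do not decide whether $\Gal_\Q$ equals the Grothendieck--Teichm\"uller group.

\subsection*{Structure of the article}

Section \ref{se:setup} introduces $\wh G$ and $N$ and constructs the quotients $N/N^T$.
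Its arithmetic input is the congruence subgroup property of $\SL_2(\Z[1/p])$.
In Section \ref{se:crt} we prove the Chinese remainder theorem and deduce the vanishing of certain Schur multipliers.
Section \ref{se:symbols} treats the lifting problem on one curve, in the language of non-abelian symbols on cusps and CM points.
In Section \ref{se:auto} we carry out the induction and prove both theorems.

\section{Set-up}\label{se:setup}

\subsection{Notation}\label{sse:not}

Subgroups of profinite groups are closed and homomorphisms between them are continuous.
Generation, commutator subgroups and perfectness are understood topologically, and $[a,b]=aba^{-1}b^{-1}$.
We use three standard facts \cite[\S\S 2.5, 7.6, 7.7]{rz}.
A profinite group is projective if and only if it has cohomological dimension at most $1$.
Subgroups of free profinite groups are projective.
A surjective endomorphism of a finitely generated profinite group is bijective.

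Let $\Gamma(m)\subset\Gamma$ be the image of the principal congruence subgroup of level $m$ of $\SL_2(\Z)$.
A \emph{lattice} is a subgroup of $G$ commensurable with $\Gamma$; it is a \emph{congruence subgroup} if it contains some $\Gamma(m)$.
Let
\[
Z:=\PP^1(\Q)\cup\{z\in\uhp \mid [\Q(z):\Q]=2\}
\]
be the $G$-set of cusps and CM points.
A lattice $\Delta$ is a Fuchsian group of finite covolume whose cusps and elliptic points lie in $Z$.
It has generators $a_1,b_1,\dots,a_h,b_h,x_1,\dots,x_r$ and defining relations
\begin{equation}\label{eq:pres}
\prod_{i=1}^h[a_i,b_i]\prod_{j=1}^r x_j=1,\qquad x_j^{m_j}=1\ \text{ if $x_j$ has finite order $m_j$}.
\end{equation}
Here $x_j$ generates the stabiliser of a point $z_j$, and $z_1,\dots,z_r$ represent the non-free $\Delta$-orbits in $Z$.
We fix such a presentation for each lattice.

\subsection{The arithmetic completion}

The lattices form a basis of neighbourhoods of $1$ for a group topology on $G$.
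The completion $\wh G$ is locally compact, and its compact open subgroups are the closures of the lattices $\Delta$.
The closure of $\Delta$ is its profinite completion $\wh\Delta$.
The \emph{congruence kernel} $C:=\bigcap_m\wh{\Gamma(m)}$ is a compact normal subgroup of $\wh G$.

The second part of the next lemma rests on the same use of the congruence subgroup property as the work of Serre and Berger on Hecke operators for non-congruence subgroups, see \cite{berger}.

\begin{lem}\label{lem:open}
\begin{enumerate}
\item\label{item:max} The group $\wh\Gamma$ is a maximal compact subgroup of $\wh G$ and is its own normaliser.
\item\label{item:noncpt} Every non-compact open subgroup of $\wh G$ contains $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the natural map $\kappa\colon\wh G\to\PGL_2(\A_f)$.
We have $\kappa^{-1}(\PGL_2(\wh\Z))=\wh\Gamma$, so preimages of compact sets under $\kappa$ are compact.
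The group $\kappa(\wh\Gamma)$ is the image of $\SL_2(\wh\Z)$.
A bounded subgroup of $\PGL_2(\Q_p)$ fixes a point of the Bruhat--Tits tree, and the only point fixed by $\SL_2(\Z_p)$ is the standard vertex.
Hence a subgroup of $\PGL_2(\Q_p)$ lies in $\PGL_2(\Z_p)$ if it normalises the image of $\SL_2(\Z_p)$, or if it is bounded and contains that image.
This proves \eqref{item:max}.

Let $O$ be open and non-compact.
Then $\kappa(O)$ contains the image of $\prod_pU_p$, with $U_p$ open in $\SL_2(\Z_p)$ and equal to it for almost all $p$.
If all projections $O_p\subset\PGL_2(\Q_p)$ of $\kappa(O)$ were bounded, then $O$ would be compact by the first paragraph.
So some $O_p$ is unbounded.

The elements of $\SL_2(\Q_p)$ whose image in $\PGL_2(\A_f)$ lies in $\kappa(O)$ form an open subgroup $P$ normalised by $O_p$.
If $P$ were compact, its fixed points in the tree would form a non-empty bounded set stable under $O_p$, which is impossible.
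Proper open subgroups of $\SL_2(\Q_p)$ are compact by a theorem of Tits \cite{prasad}, so $P=\SL_2(\Q_p)$.

It follows that $O\cdot\ker\kappa$ contains a finite index subgroup of $\SL_2(\Z[1/p])/\{\pm1\}$.
As $\ker\kappa$ is compact, $O$ has finite index in $O\cdot\ker\kappa$, so $O$ contains such a subgroup too.
By Mennicke and Serre \cite{mennicke,serre-csp}, every finite index subgroup of $\SL_2(\Z[1/p])$ contains a principal congruence subgroup.
Thus $O$ contains some $\Gamma(m)$, and therefore $C$.
\end{proof}

\subsection{Simple quotients of the congruence kernel}

Let $N$ be the smallest normal subgroup of $C$ with prosolvable quotient.
It is perfect and normal in $\wh G$.
It is projective and second countable because it lies in $\wh{\Gamma(2)}$, which is free of rank two.

Let $\cV$ be the set of maximal open normal subgroups of $N$.
For $V\in\cV$ the quotient $N/V$ is non-abelian and simple.
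The group $\wh G$ acts on $\cV$ by conjugation, and we write this action as $V\mapsto gV$.

\begin{lem}\label{lem:proper}
Let $T\subset\cV$ be finite and non-empty.
Its setwise stabiliser $\Delta_T$ in $G$ is a lattice, and its stabiliser in $\wh G$ is $\wh\Delta_T$, which contains $N$.
\end{lem}

\begin{proof}
It suffices to show that the stabiliser of each $V\in\cV$ in $\wh G$ is compact and open.
Choose an open normal subgroup $U$ of $\wh\Gamma$ with $U\cap N\subset V$.
Then $[U,N]\subset V$, so $U$ stabilises $V$ and acts trivially on $N/V$.
The elements of the stabiliser acting trivially on $N/V$ therefore form an open subgroup of $\wh G$, of finite index in the stabiliser.
It does not contain $N$, so it is compact by Lemma \ref{lem:open}.
\end{proof}

The groups $N_V$ below are profinite analogues of Wielandt's perfect subgroups with a single head \cite{wielandt}.

\begin{defn}
For $V\in\cV$, let $N_V$ be the intersection of all normal subgroups of $N$ that are not contained in $V$.
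For a finite set $T\subset\cV$, let $N^T$ be the subgroup generated by the $N_V$ with $V\notin T$.
\end{defn}

Clearly $gN^Tg^{-1}=N^{gT}$ for $g\in\wh G$, and $N^TN^{T'}=N^{T\cap T'}$.

\begin{lem}\label{lem:support}
\begin{enumerate}
\item\label{item:perf} The group $N^T$ is perfect and normal in $N$.
\item\label{item:supp} A normal subgroup $L$ of $N$ contains $N^T$ if and only if every $V\in\cV$ containing $L$ belongs to $T$. In particular, $V\supset N^T$ if and only if $V\in T$.
\item\label{item:lim} We have $N^\emptyset=N$ and $N=\varprojlim_T N/N^T$.
\end{enumerate}
\end{lem}

\begin{proof}
A normal subgroup is not contained in $V$ exactly if it surjects onto $N/V$.
If $L$ and $L'$ surject, then so does $[L,L']\subset L\cap L'$.
By compactness $N_V$ surjects, so for normal $L$ we have
\[
N_V\subset L\iff L\not\subset V.
\]
Taking $L=[N_V,N_V]$ shows that $N_V$ is perfect.
This gives \eqref{item:perf}, and \eqref{item:supp} follows from the displayed equivalence.
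By \eqref{item:supp}, no $V$ contains $N^\emptyset$, and every open normal subgroup of $N$ contains $N^T$ for some finite $T$.
This gives \eqref{item:lim}.
\end{proof}

\section{A Chinese remainder theorem for perfect normal subgroups}\label{se:crt}

Let $L$ be a perfect normal subgroup of $N$.
As $L$ is also projective, $H^j(L,\F_\ell)=0$ for all $j>0$ and all primes $\ell$.
By the Hochschild--Serre spectral sequence, inflation is an isomorphism
\begin{equation}\label{eq:infl}
H^j(N/L,M)\xrightarrow{~\sim~}H^j(N,M)
\end{equation}
for every $j$ and every discrete torsion $N/L$-module $M$.
In particular, $N/L$ is projective.

Throughout this section, $L_1,\dots,L_n$ are perfect normal subgroups of $N$, with $n\geq1$.
For $I\subset\{1,\dots,n\}$ we put $L_I:=\prod_{i\in I}L_i$, which is again perfect.

\begin{prop}\label{prop:crt}
The natural map identifies $N/(L_1\cap\dots\cap L_n)$ with the group of families $(y_i)\in\prod_iN/L_i$ such that $y_i\equiv y_j \bmod L_iL_j$ for all $i,j$.
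\end{prop}

\begin{example}
For $n=2$ the statement holds for arbitrary normal subgroups of any group.
For $n=3$ it fails for the three subgroups of order two in $(\Z/2\Z)^2$.
\end{example}

The proof uses the higher Blakers--Massey theorem of Ellis--Steiner \cite{es} and Goodwillie \cite[Thm 2.3]{goodwillie}, in the following special case.
Let $X(\emptyset)\subset X(i)$, for $1\le i\le n$, be inclusions of connected CW complexes that are surjective on $\pi_1$, and let $X(I)$ be the union of the $X(i)$, $i\in I$, along $X(\emptyset)$.
Then
\begin{equation}\label{eq:bm}
\pi_1X(\emptyset)\longrightarrow\pi_1\holim_{I\neq\emptyset}X(I)\quad\text{is surjective.}
\end{equation}
Indeed, the cube is strongly cocartesian and its initial maps are $1$-connected, so it is $1$-cartesian.
Cubes of classifying spaces were applied to intersections of normal subgroups of discrete groups by Ellis--Mikhailov \cite{em}.

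\begin{proof}[Proof of Proposition \ref{prop:crt}]
The group of compatible families is $\varprojlim_{I\neq\emptyset}N/L_I$, and we must show that $N$ surjects onto it.
Choose open normal subgroups $U_1\supset U_2\supset\cdots$ of $N$ with trivial intersection.
Let $X_m(\emptyset)$ be the classifying space $B(N/U_m)$, let $X_m(i)$ be the mapping cylinder of $B(N/U_m)\to B(N/U_mL_i)$, and form $X_m(I)$ as above.
For varying $m$ this is a tower of cubes of pointed CW complexes of finite type.
By van Kampen's theorem, $\pi_1X_m(I)=N/U_mL_I$.

Fix $I$ and let $Y_m$ be the universal cover of $X_m(I)$.
For a field $k$, let $M_m$ be the module of $k$-valued functions on $N/U_mL_I$.
Then $H^*(Y_m,k)=H^*(X_m(I),M_m)$, and by excision
\begin{equation}\label{eq:excision}
H^*(X_m(I),X_m(\emptyset);M_m)=\bigoplus_{i\in I}H^*(X_m(i),X_m(\emptyset);M_m).
\end{equation}
For $k=\Q$ the right hand side vanishes, and so does $H^j(X_m(\emptyset),M_m)$ for $j>0$.
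Hence the reduced integral homology groups of $Y_m$ are finite, and by Serre's theorem so are its homotopy groups.

For $k=\F_\ell$, the right hand side of \eqref{eq:excision} vanishes in the colimit over $m$, by \eqref{eq:infl}.
Using Shapiro's lemma we obtain
\[
\varinjlim_mH^j(Y_m,\F_\ell)=H^j\bigl(N,\varinjlim_mM_m\bigr)=H^j(L_I,\F_\ell)=0\qquad(j>0).
\]
So for $j>0$ the profinite abelian group $\varprojlim_mH_j(Y_m,\Z)$ vanishes modulo every prime, hence is zero.
As its terms are finite, the tower $(H_j(Y_m,\Z))_m$ is pro-zero.
By the Hurewicz theorem for pro-spaces \cite[Cor.\ 4.5]{am}, a tower of simply connected spaces with pro-zero reduced homology groups has pro-zero homotopy groups.
Thus $\varprojlim_m\pi_jX_m(I)=0$ for $j\geq2$.

Towers of finite groups have trivial $\varprojlim^1$.
Therefore $X_\infty(I):=\holim_mX_m(I)$ is an Eilenberg--MacLane space for the abstract group $N/L_I$.
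The spaces $P_m:=\holim_{I\ne\emptyset}X_m(I)$ are built from the $X_m(I)$ by finitely many homotopy pullbacks, so they too have finite homotopy groups.
Interchanging the two homotopy limits gives
\[
\varprojlim_m\pi_1P_m=\pi_1\holim_{I\neq\emptyset}X_\infty(I)=\varprojlim_{I\neq\emptyset}N/L_I,
\]
where the second equality holds because the loop spaces of the $X_\infty(I)$ are homotopy discrete.
By \eqref{eq:bm} each map $N/U_m\to\pi_1P_m$ is surjective, and a limit of surjections of finite groups is surjective.
\end{proof}

\begin{lem}\label{lem:retract}
There is an endomorphism $e$ of $N$ with kernel $L_n$ such that $e(y)\equiv y\bmod L_n$ for all $y\in N$ and $e(L_i)\subset L_i$ for all $i<n$.
\end{lem}

\begin{proof}
By descending induction on $I\subset\{1,\dots,n-1\}$ we construct sections $\sigma_I\colon N/L_IL_n\to N/L_I$ of the projections, such that $\sigma_I$ induces $\sigma_{I'}$ for $I'\supset I$.
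Suppose that they have been constructed for all $I'\supsetneq I$.
Let $D$ be the intersection of the perfect normal subgroups $L_IL_n$ and $L_{I\cup\{i\}}$, for $i<n$ with $i\notin I$.
For $y\in N/L_IL_n$, the elements $y$ and $\sigma_{I\cup\{i\}}(y)$ form a compatible family for these subgroups.
By Proposition \ref{prop:crt} they define a homomorphism $N/L_IL_n\to N/D$.
Its source is projective, so it lifts along $N/L_I\to N/D$.
Let $\sigma_I$ be such a lift.

Now take for $e$ the composition of $N\to N/L_n$ with $\sigma_\emptyset$.
We have $e(L_i)\subset L_i$ because $\sigma_\emptyset$ induces $\sigma_{\{i\}}$.
\end{proof}

\begin{prop}\label{prop:schur}
Let $D=L_1\cap\dots\cap L_n$.
Then $[D,N]=D$, and $H^2(N/D,\Z/m\Z)=0$ for all $m\geq 1$.
\end{prop}

\begin{proof}
The second assertion follows from the first by the exact sequence
\[
H^1(D,\Z/m\Z)^N\longrightarrow H^2(N/D,\Z/m\Z)\longrightarrow H^2(N,\Z/m\Z)=0.
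\]
We prove the first by induction on $n$.
It is clear for $n=1$.
For $n>1$, let $D'=L_1\cap\dots\cap L_{n-1}$ and let $e$ be as in Lemma \ref{lem:retract}.
Since $e(D')\subset D'$, we can define
\[
\theta\colon D'\longrightarrow D/[D,N],\qquad d\longmapsto d\,e(d)^{-1}.
\]
The target is central in $N/[D,N]$, so $\theta$ is a homomorphism.
On $D$ it is the projection, so it is surjective.

We claim that $\theta$ is invariant under conjugation by $N=L_n\,e(N)$.
For $e(N)$ this holds because $e$ is idempotent.
For $l\in L_n$ we have $\theta(ldl^{-1})=[l,d]\,\theta(d)$.
The map $l\mapsto[l,d]$ is a homomorphism from the perfect group $L_n$ to the abelian group $D/[D,N]$, hence trivial.
This proves the claim.
So $\theta$ is trivial on $[D',N]$, which equals $D'$ by induction, and $D/[D,N]$ is trivial.
\end{proof}

\section{Non-abelian symbols on cusps and CM points}\label{se:symbols}

\subsection{Counting lifts}

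Fix $h,r\geq0$ and a profinite group $E$ with marked elements $x_1,\dots,x_r$.
Quotients of $E$ are marked by the images of the $x_j$.
For a tuple $t=(\alpha_1,\beta_1,\dots,\alpha_h,\beta_h,u_1,\dots,u_r)$ in $E$, put
\[
w(t):=\prod_{i=1}^h[\alpha_i,\beta_i]\prod_{j=1}^ru_jx_ju_j^{-1},
\]
and let $\langle t\rangle$ be the subgroup generated by the $\alpha_i$, $\beta_i$ and $u_jx_ju_j^{-1}$.

\begin{defn}
The tuple $t$ is a \emph{solution} if $w(t)=1$, and it is \emph{generating} if $\langle t\rangle=E$.
Two solutions $t,t'$ are \emph{centrally equivalent} if, in every central extension of $E$ by a finite cyclic group, marked by lifts of the $x_j$, their lifts $\tilde t,\tilde t'$ satisfy $w(\tilde t)=w(\tilde t')$.
\end{defn}

The last condition does not depend on any of the lifts chosen.
The next lemma combines a Frobenius-type formula for the number of lifts, as in Turaev \cite{turaev}, with the counting argument of Gasch\"utz \cite{gaschuetz}.

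\begin{lem}\label{lem:count}
Let $E$ be finite and $M\subset E$ normal.
Two centrally equivalent generating solutions in $E/M$ have the same number of lifts to generating solutions in $E$.
\end{lem}

\begin{proof}
Let $\bar t$ be a generating solution in $E/M$.
We first show that the number of all solutions lifting $\bar t$ depends only on its central equivalence class.
Let $W\in\C[M]$ be the sum of $w(t)$ over all tuples $t$ lifting $\bar t$.
The number in question is the coefficient of $1$ in $W$, that is,
\[
\frac1{|M|}\sum_\chi\chi(1)\chi(W),
\]
where $\chi$ runs over the irreducible characters of $M$.
In $\C[E]$, the element $W$ is a product of factors $\sum_{\alpha,\beta}[\alpha,\beta]$ and $\sum_u ux_ju^{-1}$, each variable running over a coset of $M$.
Every factor commutes with $M$, and hence with the idempotent $e_\chi\in\C[M]$ of $\chi$.

Suppose that $e_\chi W\neq0$; we show that $\chi$ is $E$-invariant.
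If $X\in\C[E]$ commutes with $M$ and is supported on a coset $yM$, then $e_\chi X=Xe_\chi=e_{y\chi}X$.
So $e_\chi X\neq0$ forces $y$ to fix $\chi$.
Applied to the factors of $W$, this shows that all $\bar u_j\bar x_j\bar u_j^{-1}$ and $[\bar\alpha_i,\bar\beta_i]$ fix $\chi$.
Applied to the inner sums in
\[
\sum_{\alpha,\beta}[\alpha,\beta]=\sum_\beta\Bigl(\sum_\alpha\alpha\beta\alpha^{-1}\Bigr)\beta^{-1}=\sum_\alpha\alpha\Bigl(\sum_\beta\beta\alpha^{-1}\beta^{-1}\Bigr),
\]
it shows that $\bar\alpha_i\bar\beta_i\bar\alpha_i^{-1}$ and $\bar\beta_i\bar\alpha_i^{-1}\bar\beta_i^{-1}$ fix $\chi$.
Hence so do $\bar\beta_i$ and $\bar\alpha_i$.
As $\bar t$ is generating, $\chi$ is invariant.

Now let $\chi$ be invariant, of degree $d$.
There is a central extension $E_0$ of $E/M$ by a finite cyclic group $\mu$ such that the representation of $M$ with character $\chi$ extends to a representation $R$ of $E\times_{E/M}E_0$, with $\mu$ acting by scalars \cite[Ch.\ 11]{isaacs}.
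Choose lifts $\tilde x_j$ of the $x_j$ to this fibre product, and let $\zeta\in\mu$ be the value of $w$ on a lift of $\bar t$ to $E_0$.
For every $d\times d$ matrix $A$, the orthogonality relations give
\[
\sum_{m\in M}R(m)AR(m)^{-1}=\frac{|M|}{d}\tr(A)\cdot\mathrm{id},\qquad\sum_{m\in M}\tr(R(m)A)\,R(m)^{-1}=\frac{|M|}{d}A.
\]
Computed in the fibre product, each commutator factor of $W$ therefore acts as the scalar $(|M|/d)^2$, and the factor belonging to $x_j$ acts as $(|M|/d)\tr R(\tilde x_j)$.
Hence
\[
R(W)=R(\zeta)^{-1}\Bigl(\frac{|M|}{d}\Bigr)^{2h+r}\prod_{j=1}^r\tr R(\tilde x_j).
\]
This depends on $\bar t$ only through $\zeta$, which proves our first claim.

Every lift $t$ of $\bar t$ satisfies $\langle t\rangle M=E$.
Let $H\subset E$ be a subgroup with $HM=E$.
Each $u_j$ can be written as $v_jm_j$ with $v_j\in H$ and $m_j\in M$ in exactly $|H\cap M|$ ways, and $u_jx_ju_j^{-1}$ lies in $H$ if and only if $m_jx_jm_j^{-1}$ does.
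So the number of solutions $t$ lifting $\bar t$ with $\langle t\rangle\subset H$ is
\[
|H\cap M|^{-r}\sum_{(m_j)}\#\{\text{solutions lifting $\bar t$ in $H$, marked by the $m_jx_jm_j^{-1}$}\},
\]
where the sum is over all $(m_j)\in M^r$ with $m_jx_jm_j^{-1}\in H$ for every $j$.
By the first claim, applied to $H\to E/M$, this depends only on the central equivalence class of $\bar t$.
By induction on $|H|$, so does the number of such solutions with $\langle t\rangle=H$.
Take $H=E$.
\end{proof}

\subsection{Symbols and their lifts}

The following is a variant of Manin's noncommutative modular symbols \cite{manin} in which CM points are allowed as end points.

\begin{defn}
Let $L$ be a normal subgroup of $N$.
A \emph{symbol modulo $L$} is a map $J\colon Z\times Z\to N/L$ with $J(z,z')J(z',z'')=J(z,z'')$ for all $z,z',z''\in Z$.
For $g\in G$ we define a symbol modulo $gLg^{-1}$ by
\[
(gJ)(z,z'):=g\,J(g^{-1}z,g^{-1}z')\,g^{-1}.
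\]
If $\Delta$ is a lattice that normalises $L$ and fixes $J$, and $N\subset\wh\Delta$, we call $J$ a \emph{$\Delta$-symbol}.
\end{defn}

For a $\Delta$-symbol $J$, put $u_z:=J(\infty,z)$ and $\varphi_J(\delta):=u_{\delta\infty}\,\delta\in\wh\Delta/L$.
The invariance of $J$ gives
\begin{equation}\label{eq:frame}
\varphi_J(\delta)\,u_z=u_{\delta z}\,\delta\qquad(\delta\in\Delta,\ z\in Z).
\end{equation}
It follows that $\varphi_J$ is a homomorphism, and that it is conjugation by $u_z$ on the stabiliser $\Delta_z$.
It extends to a homomorphism $\wh\Delta\to\wh\Delta/L$ inducing the identity on $\wh\Delta/N$.
We denote the restriction of this extension to $N$ by
\[
\psi_J\colon N\longrightarrow N/L.
\]

\begin{remark}\label{rem:psi}
The map $\psi_J$ does not depend on $\Delta$, because two choices of $\Delta$ may be replaced by their intersection.
For the same reason it is compatible with enlarging $L$.
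Let $g\in G$ and $z=g^{-1}\infty$.
By \eqref{eq:frame} we have $\varphi_{gJ}(g\delta g^{-1})=g\,u_z^{-1}\varphi_J(\delta)u_z\,g^{-1}$.
Hence $\ker\psi_{gJ}=g(\ker\psi_J)g^{-1}$, and $\psi_{gJ}$ is surjective if $\psi_J$ is.
\end{remark}

\begin{remark}\label{rem:converse}
Conversely, let $\varphi\colon\Delta\to\wh\Delta/L$ be a homomorphism congruent to the inclusion modulo $N$.
Suppose that for one point $z$ in each $\Delta$-orbit in $Z$ we are given $u_z\in N/L$ such that $\varphi$ is conjugation by $u_z$ on $\Delta_z$.
For a free orbit this is no condition.
Then $u_{\delta z}:=\varphi(\delta)u_z\delta^{-1}$ is well defined, and $J(z,z'):=u_z^{-1}u_{z'}$ is a $\Delta$-symbol with $\varphi_J=u_\infty^{-1}\varphi\,u_\infty$.
\end{remark}

We mark $\wh\Delta/L$ by the elements $x_j$ of \eqref{eq:pres}.
A $\Delta$-symbol $J$ then gives a solution $t_J$, and the trivial symbol gives a generating solution $t_0$:
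\[
t_J:=\bigl((\varphi_J(a_i),\varphi_J(b_i))_i,(u_{z_j})_j\bigr),\qquad t_0:=\bigl((a_i,b_i)_i,(1)_j\bigr).
\]
They are congruent modulo $N$, and $t_J$ is generating if and only if $\psi_J$ is surjective.

\begin{defn}
A $\Delta$-symbol $J$ is \emph{admissible} if $\psi_J$ is surjective and $t_J$ is centrally equivalent to $t_0$.
\end{defn}

\begin{lem}\label{lem:adm}
Suppose that $L$ is a finite intersection of perfect normal subgroups of $N$.
Then every $\Delta$-symbol $J$ modulo $L$ with $\psi_J$ surjective is admissible.
\end{lem}

\begin{proof}
Consider a central extension of $\wh\Delta/L$ by a finite cyclic group $\mu$.
It splits over $N/L$ by Proposition \ref{prop:schur}, and the splitting is unique because $N$ is perfect.
Its image $N'$ is therefore normal in the whole extension.
We may choose the lifts of $t_J$ and $t_0$ to be congruent modulo $N'$.
The two values of $w$ then lie in $\mu$ and are congruent modulo $N'$.
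As $N'\cap\mu=1$, they are equal.
\end{proof}

\begin{prop}\label{prop:lift}
Let $L\subset L'\subset N$ be normal subgroups of $\wh\Delta$.
Every admissible $\Delta$-symbol $J'$ modulo $L'$ lifts to a $\Delta$-symbol $J$ modulo $L$ with $\psi_J$ surjective.
\end{prop}

\begin{proof}
Let $U\supset L$ be an open normal subgroup of $\wh\Delta$.
The images of $t_{J'}$ and $t_0$ in $\wh\Delta/UL'$ are centrally equivalent generating solutions.
The second lifts to a generating solution in $\wh\Delta/U$, so by Lemma \ref{lem:count} the first does too.
For varying $U$ these lifts form an inverse system of non-empty finite sets.
An element of the limit is a generating solution $((\alpha_i,\beta_i)_i,(u_j)_j)$ in $\wh\Delta/L$ lifting $t_{J'}$.

By \eqref{eq:pres}, the assignment $a_i\mapsto\alpha_i$, $b_i\mapsto\beta_i$, $x_j\mapsto u_jx_ju_j^{-1}$ defines a homomorphism $\varphi\colon\Delta\to\wh\Delta/L$.
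It lifts $\varphi_{J'}$ and has dense image.
Put $u_{z_j}:=u_j$, and for one point $z$ in each free orbit let $u_z$ be any lift of $J'(\infty,z)$.
Remark \ref{rem:converse} gives a $\Delta$-symbol $J$ with $\psi_J$ surjective, and $J$ lifts $J'$ by \eqref{eq:frame}.
\end{proof}

\section{Hecke-equivariant automorphisms}\label{se:auto}

\subsection{Construction and action on dessins}

We now show that an automorphism of $\wh G$ can be prescribed separately on each $G$-orbit of simple quotients of $N$.
We abbreviate $\Delta_{\{V\}}$ to $\Delta_V$.

\begin{prop}\label{prop:extend}
Let $\pi$ be a $G$-equivariant permutation of $\cV$ all of whose cycles are finite.
Suppose that for one $V$ in each $G$-orbit there is an admissible $\Delta_V$-symbol $J^0_V$ modulo $V$ with $\ker\psi_{J^0_V}=\pi V$.
Then there is $s\in\cA$ with $s^{-1}(V)=\pi V$ for all $V\in\cV$.
\end{prop}

\begin{proof}
Put $J^0_{gV}:=gJ^0_V$.
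By Remark \ref{rem:psi}, the equality $\ker\psi_{J^0_V}=\pi V$ then holds for all $V$.
By induction on $|T|$ we construct, for every finite $T\subset\cV$, a symbol $J_T$ modulo $N^T$ such that
\begin{enumerate}[(i)]
\item $J_T$ lifts $J_{T'}$ for $T'\subset T$, and it lifts $J^0_V$ for $V\in T$;
\item $J_{gT}=gJ_T$ for all $g\in G$;
\item $\psi_T:=\psi_{J_T}$ induces an isomorphism $N/N^{\pi T}\to N/N^T$.
\end{enumerate}
For $T\neq\emptyset$, the symbol $J_T$ is a $\Delta_T$-symbol by (ii) and Lemma \ref{lem:proper}, so (iii) makes sense.
For $T=\emptyset$, both $J_T$ and $\psi_T$ are trivial.
Let $k\geq1$ and assume that the $J_T$ have been constructed for $|T|<k$.
Steps (a) and (b) treat the sets of size $k$, and step (c) passes to the limit.

\begin{itemize}
\item[(a)] Construction of $J_T$.
\end{itemize}
Choose one $T$ in each $G$-orbit of sets of size $k$.
If $T=\{V\}$, put $L':=V$ and $J':=J^0_V$.
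If $k\geq2$, put
\[
L':=\bigcap_{V\in T}N^{T\setminus\{V\}}.
\]
In this case Proposition \ref{prop:crt} gives $N/L'=\varprojlim_{T'\subsetneq T}N/N^{T'}$.
So by (i) the $J_{T'}$ glue to a symbol $J'$ modulo $L'$, and by (ii) it is a $\Delta_T$-symbol.
The map $\psi_{J'}$ is the composition
\[
N\longrightarrow\varprojlim_{T'\subsetneq T}N/N^{\pi T'}\longrightarrow\varprojlim_{T'\subsetneq T}N/N^{T'}.
\]
The first arrow is surjective by Proposition \ref{prop:crt}, and the second is bijective by (iii).
Hence $J'$ is admissible by Lemma \ref{lem:adm}.

In both cases Proposition \ref{prop:lift} lifts $J'$ to a $\Delta_T$-symbol $J_T$ modulo $N^T$ with $\psi_T$ surjective.
Put $J_{gT}:=gJ_T$, which is well defined because $\Delta_T$ fixes $J_T$.
Now (i) and (ii) hold, and $\psi_T$ is surjective, for all sets $T$ of size $k$.

\begin{itemize}
\item[(b)] Verification of (iii).
\end{itemize}
As $\psi_T$ is surjective, the elements of $\cV$ containing $\ker\psi_T$ are the preimages of the maximal open normal subgroups of $N/N^T$.
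By Lemma \ref{lem:support} and (i), these are the $\pi V$ with $V\in T$.
Applying Lemma \ref{lem:support} again, we get $N^{\pi T}\subset\ker\psi_T$.
Since $\pi$ is equivariant, all the sets $\pi^iT$ have the same stabiliser $\Delta$.
Choose $m\geq1$ with $\pi^mT=T$.
The homomorphisms $\varphi_{J_{\pi^iT}}$ induce surjections
\[
\wh\Delta/N^{T}=\wh\Delta/N^{\pi^mT}\longrightarrow\cdots\longrightarrow\wh\Delta/N^{\pi T}\longrightarrow\wh\Delta/N^T.
\]
Their composition is bijective because $\wh\Delta$ is finitely generated.
So each of them is bijective, which proves (iii).

\begin{itemize}
\item[(c)] Passage to the limit.
\end{itemize}
By (i), (ii) and Lemma \ref{lem:support}, the $J_T$ define a $G$-invariant symbol $J\colon Z\times Z\to N$.
Put $s(g):=J(\infty,g\infty)\,g$ for $g\in G$.
Exactly as in \eqref{eq:frame}, this is a homomorphism $G\to\wh G$, and it is conjugation by $J(\infty,z)$ on $G_z$ for each $z\in Z$.
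It is continuous because it maps $\Gamma$ into the profinite group $\wh\Gamma$.
So it extends to an endomorphism $s$ of $\wh G$, which induces the identity on $\wh G/N$.

Modulo $N^T$, the restriction $s|_N$ equals $\psi_T$.
By (iii) it is therefore an automorphism of $N$.
Hence $s$ is bijective and restricts to an automorphism of the compact open subgroup $\wh\Gamma$.
Thus $s\in\cA$, and $s^{-1}(V)=\pi V$ by (i).
\end{proof}

Elements of $\cA$ preserve $\wh\Gamma$ and $C$.
They act on $\cD$ through the closures $\wh K$.

\begin{thm}\label{thm:dessins}
A permutation $\tau$ of $\cD$ is induced by an element of $\cA$ if and only if $K$ and $\tau K$ have the same type for every $K\in\cD$.
\end{thm}

\begin{proof}
Let $K\in\cD$ be the kernel of a surjection $f\colon\Gamma\to S$, and extend $f$ to $\wh\Gamma$.
Since $K$ is not a congruence subgroup, $f(C)$ is non-trivial.
So $f(C)=S$ and then $f(N)=S$.
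Put $V_K:=N\cap\wh K\in\cV$.
We have
\begin{equation}\label{eq:product}
\wh\Gamma/V_K=\wh\Gamma/N\times S,
\end{equation}
and $\wh K$ is the centraliser of $N/V_K$ in $\wh\Gamma$.
In particular, $V_K$ determines $K$.
By Lemma \ref{lem:proper} and part \eqref{item:max} of Lemma \ref{lem:open}, the stabiliser of $V_K$ in $G$ is $\Gamma$, and distinct $V_K$ lie in distinct $G$-orbits.

Suppose first that $\tau$ preserves types.
Its cycles are finite because $\Gamma$ has finitely many subgroups of each index.
Define an equivariant permutation of $\cV$ by $\pi(gV_K):=gV_{\tau K}$, and by the identity on all other orbits.
On those other orbits the trivial symbol satisfies the hypothesis of Proposition \ref{prop:extend}.

For $V_K$, choose $f,f'$ with kernels $K,\tau K$ and elements $y_j$ and $y_j'=v_jy_jv_j^{-1}$ of $\wt S$ as in \eqref{eq:type}.
After conjugating $f'$ we may assume that $v_3=1$.
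In terms of \eqref{eq:product}, put $\varphi(\gamma):=(\gamma,f'(\gamma))$, and let $u_{z_j}$ be the image of $v_j$ in $S=N/V_K$.
As $z_3=\infty$, Remark \ref{rem:converse} gives a $\Gamma$-symbol $J$ modulo $V_K$ with $\varphi_J=\varphi$.
The map $\psi_J=f'|_N$ is surjective with kernel $V_{\tau K}$.

To see that $J$ is admissible, consider a central extension of \eqref{eq:product}.
The preimages of the two factors commute because $S$ is perfect, and $\wt S$ maps to the preimage of $S$.
We may thus lift $x_j$ to $q_jy_j$ with $q_j$ in the preimage of $\wh\Gamma/N$.
The values of $w$ on the lifts of $t_J$ and $t_0$ are then $q_1q_2q_3\,y'_1y'_2y'_3$ and $q_1q_2q_3\,y_1y_2y_3$, which agree by \eqref{eq:type}.
Proposition \ref{prop:extend} now gives $s\in\cA$ with $s^{-1}(V_K)=V_{\tau K}$ for all $K$.
So $s^{-1}$ induces $\tau$.

Conversely, let $s\in\cA$, let $f$ be as above and put $f':=f\circ s$.
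Write $s(x_j)=u_jx_ju_j^{-1}$ with $u_j\in N$, and choose lifts $y_j\in\wt S$ of the $f(x_j)$ with product $1$.
As $N$ is projective and perfect, $f|_N$ has a unique lift $\tilde f\colon N\to\wt S$.
By uniqueness, $\tilde f$ turns conjugation by $x_j$ into conjugation by $y_j$.
The relation $s(x_1)s(x_2)s(x_3)=1$ can be written as the following identity in $N$:
\[
u_1\cdot x_1(u_1^{-1}u_2)x_1^{-1}\cdot(x_1x_2)(u_2^{-1}u_3)(x_1x_2)^{-1}\cdot u_3^{-1}=1.
\]
Applying $\tilde f$ shows that the lifts $y'_j:=\tilde f(u_j)y_j\tilde f(u_j)^{-1}$ of the $f'(x_j)$ have product $1$.
So the kernels of $f$ and $f'$ have the same type.
\end{proof}

\subsection{Comparison with the Galois action}

\begin{lem}\label{lem:functor}
Restriction to the closures of congruence subgroups induces a homomorphism $\cA\to\Aut(\pibar|_\cM)$.
\end{lem}

\begin{proof}
Let $s\in\cA$ and $Y(\C)=\Delta\backslash(\uhp\cup\Sigma)$.
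The group $\pibar(Y)$ is the quotient of $\wh\Delta$ by the normal subgroup generated by the stabilisers $\Delta_z$ with $z\in\uhp\cup\Sigma$.
As $\Delta$ is a congruence subgroup, $\wh\Delta$ contains $N$ and is preserved by $s$.
Each $\Delta_z$ is mapped to an $N$-conjugate of itself, so $s$ induces an automorphism of $\pibar(Y)$.

A morphism $Y\to Y'$ given by $g\in G$ acts on fundamental groups by $\delta\mapsto g\delta g^{-1}$.
Write $s(g)=ng$ with $n\in N\subset\wh{\Delta'}$.
Then $s(g\delta g^{-1})=n\,g\,s(\delta)\,g^{-1}n^{-1}$, so $s$ commutes with the morphism up to an inner automorphism of $\pibar(Y')$.
\end{proof}

\begin{lem}\label{lem:many}
For every large $n$ there are distinct $K_n,K'_n\in\cD$ of the same type with quotient the alternating group $A_n$.
\end{lem}

\begin{proof}
The non-abelian composition factors of $\SL_2(\Z/m\Z)$ have the form $\PSL_2(\F_p)$.
So for $n\geq8$ every normal subgroup of $\Gamma$ with quotient $A_n$ belongs to $\cD$.
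Counting elements with at most three fixed points shows that $A_n$ has at least $(n!)^{1/2-o(1)}$ elements of order $2$ and at least $(n!)^{2/3-o(1)}$ elements of order $3$.
By Liebeck--Shalev \cite{ls}, a random element of order $2$ and a random element of order $3$ generate $A_n$ with probability tending to $1$.
Dividing by $|\Aut(A_n)|=n!$, we find at least $(n!)^{1/6-o(1)}$ normal subgroups with quotient $A_n$.
On the other hand, the double cover $\wt A_n$ has at most $2^{n+2}$ conjugacy classes.
For large $n$, two of these subgroups therefore give the same triple of classes in $\wt A_n$.
\end{proof}

\begin{thm}\label{thm:iom}
The image of $\rho_\cM\colon\Gal_\Q\to\Aut(\pibar|_\cM)$ has uncountable index.
\end{thm}

\begin{proof}
Put $F:=\wh{\Gamma(2)}=\pibar(\PP^1\setminus\{0,1,\infty\})$.
For $n\geq8$, let $\cD_n\subset\cD$ be the finite set of subgroups with quotient $A_n$.
The map $K\mapsto\wh K\cap F$ identifies $\cD_n$ with the set of open normal subgroups $U\subset F$ such that $F/U\cong A_n$ and the outer action of $\Gamma/\Gamma(2)$ preserves $U$ and is trivial on $F/U$.
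Indeed, one recovers $\wh K$ as the centraliser of $F/U$ in $\wh\Gamma$.
The group $\Gamma/\Gamma(2)$ acts on $\PP^1\setminus\{0,1,\infty\}$ by automorphisms defined over $\Q$.
So the outer Galois action on $F$ makes $\cD_n$ a finite continuous $\Gal_\Q$-set.

Suppose that $s\in\cA$ and $\sigma\in\Gal_\Q$ induce the same outer automorphism of $F$.
As $N$ is perfect, $s$ acts trivially on $F^{\mathrm{ab}}$, whereas $\sigma$ acts through the cyclotomic character.
So $\sigma$ fixes all roots of unity.
By the Kronecker--Weber theorem it lies in the kernel of every quadratic character of $\Gal_\Q$.
Hence $\sigma$, and with it $s$, acts on each $\cD_n$ by an even permutation.

Let $n_0\geq8$ be such that Lemma \ref{lem:many} holds for $n\geq n_0$.
For a set $P$ of integers $n\geq n_0$, Theorem \ref{thm:dessins} provides $s_P\in\cA$ that interchanges $K_n$ and $K'_n$ for $n\in P$ and fixes all other elements of $\cD$.
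If $P\neq P'$, then $s_P^{-1}s_{P'}$ acts on some $\cD_n$ as a transposition, so its image in $\Aut(\pibar|_\cM)$ does not come from $\Gal_\Q$.
The $s_P$ thus lie in uncountably many distinct cosets.
\end{proof}

\begin{remark}
Theorem \ref{thm:iom} remains true if we adjoin to $\cM$ all semiabelian varieties over $\Q$ and all $\Q$-morphisms with such a target.
This includes modular units, Abel--Jacobi maps and modular parametrisations of elliptic curves.
Indeed, every homomorphism from $\wh\Delta$ to an abelian group is trivial on $N$, so we may let $\cA$ act trivially on the fundamental groups of the new objects.
\end{remark}

\begin{thebibliography}{Goo92}

\bibitem[AM69]{am} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math.\ 100, Springer, 1969.

\bibitem[Bel79]{belyi} G.~V. Bely\u{\i}, On Galois extensions of a maximal cyclotomic field, \emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}\ 43 (1979).

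\bibitem[Ber94]{berger} G.~Berger, Hecke operators on noncongruence subgroups, \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I} 319 (1994).

\bibitem[EM10]{em} G.~Ellis and R.~Mikhailov, A colimit of classifying spaces, \emph{Adv.\ Math.}\ 223 (2010).

\bibitem[ES87]{es} G.~Ellis and R.~Steiner, Higher-dimensional crossed modules and the homotopy groups of $(n+1)$-ads, \emph{J.\ Pure Appl.\ Algebra} 46 (1987).

\bibitem[Fri10]{fried} M.~D. Fried, Alternating groups and moduli space lifting invariants, \emph{Israel J.\ Math.}\ 179 (2010).

\bibitem[Gas55]{gaschuetz} W.~Gasch\"utz, Zu einem von B.~H. und H.~Neumann gestellten Problem, \emph{Math.\ Nachr.}\ 14 (1955).

\bibitem[Goo92]{goodwillie} T.~G. Goodwillie, Calculus II: Analytic functors, \emph{$K$-Theory} 5 (1992).

\bibitem[Gro97]{esquisse} A.~Grothendieck, Esquisse d'un programme, in \emph{Geometric Galois actions 1}, London Math.\ Soc.\ Lecture Note Ser.\ 242, 1997.

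\bibitem[Gui16]{guillot} P.~Guillot, The Grothendieck--Teichm\"uller group of a finite group and $G$-dessins d'enfants, in \emph{Symmetries in graphs, maps, and polytopes}, Springer, 2016.

\bibitem[Hai23]{hain} R.~Hain, Hecke actions on loops and periods of iterated Shimura integrals, arXiv preprint, 2023.

\bibitem[HS00]{hs} D.~Harbater and L.~Schneps, Fundamental groups of moduli and the Grothendieck--Teichm\"uller group, \emph{Trans.\ Amer.\ Math.\ Soc.}\ 352 (2000).

\bibitem[Iha91]{ihara} Y.~Ihara, Braids, Galois groups, and some arithmetic functions, in \emph{Proceedings of the International Congress of Mathematicians (Kyoto, 1990)}, 1991.

\bibitem[Isa76]{isaacs} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[LS96]{ls} M.~W. Liebeck and A.~Shalev, Classical groups, probabilistic methods, and the $(2,3)$-generation problem, \emph{Ann.\ of Math.}\ 144 (1996).

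\bibitem[Man06]{manin} Yu.~I. Manin, Iterated integrals of modular forms and noncommutative modular symbols, in \emph{Algebraic geometry and number theory}, Progr.\ Math.\ 253, 2006.

\bibitem[Men67]{mennicke} J.~Mennicke, On Ihara's modular group, \emph{Invent.\ Math.}\ 4 (1967).

\bibitem[NS00]{ns} H.~Nakamura and L.~Schneps, On a subgroup of the Grothendieck--Teichm\"uller group acting on the tower of profinite Teichm\"uller modular groups, \emph{Invent.\ Math.}\ 141 (2000).

\bibitem[NT03]{nt} H.~Nakamura and H.~Tsunogai, Harmonic and equianharmonic equations in the Grothendieck--Teichm\"uller group, \emph{Forum Math.}\ 15 (2003).

\bibitem[Pop19]{pop} F.~Pop, Finite tripod variants of I/OM: on Ihara's question/Oda--Matsumoto conjecture, \emph{Invent.\ Math.}\ 216 (2019).

\bibitem[Pra82]{prasad} G.~Prasad, Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits, \emph{Bull.\ Soc.\ Math.\ France} 110 (1982).

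\bibitem[RZ10]{rz} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem[Ser70]{serre-csp} J.-P. Serre, Le probl\`eme des groupes de congruence pour $\SL_2$, \emph{Ann.\ of Math.}\ 92 (1970).

\bibitem[Ser90]{serre-rel} J.-P. Serre, Rel\`evements dans $\wt A_n$, \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I} 311 (1990).

\bibitem[Top18]{topaz} A.~Topaz, The Galois action on geometric lattices and the mod-$\ell$ I/OM, \emph{Invent.\ Math.}\ 213 (2018).

\bibitem[Tur09]{turaev} V.~Turaev, On certain enumeration problems in two-dimensional topology, \emph{Math.\ Res.\ Lett.}\ 16 (2009).

\bibitem[Wie39]{wielandt} H.~Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math.\ Z.}\ 45 (1939).

\end{thebibliography}

\end{document}
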